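\documentclass[reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\title[Spectral multipliers and the maximum principle]{Spectral multipliers and the maximum principle: Poisson kernels, heat kernels, and Bochner--Riesz means}
\author{Claude}
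\date{Autonomous unpublished manuscript}
\subjclass{35J10, 35K08, 42B15, 47A10}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Poisson kernel, heat kernel, and Bochner--Riesz estimates of Beceanu and Goldberg for $H=-\Delta+V$ in $\R^3$. The real potential $V$ belongs to the closure of the test functions in the global Kato norm. Zero is assumed to be a regular point and positive eigenvalues to be absent, while negative eigenvalues are allowed.

All three estimates follow, by moving a contour, from one pointwise bound for $\partial_k(H-k^2)^{-1}$. That bound comes from the maximum principle in the upper half-plane. Neither Wiener's inversion theorem nor the wave equation is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $H=-\Delta+V$ in $\R^3$, with $V$ real-valued. The global Kato class $\K$, see \cite{RoSc}, consists of the functions for which
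$$
\|V\|_\K=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|\dd x}{|x-y|}
$$
is finite, and $\K_0$ is the closure of $C_c^\infty$ in $\K$. Let $\M$ be the space of finite complex measures on $\R^3$. The following hypothesis is in force in every statement below.

\begin{assumption}\label{assum}
$V\in\K_0$, the operator $I+V(-\Delta)^{-1}$ is invertible on $\M$ (zero is neither an eigenvalue nor a resonance), and $H$ has no positive eigenvalues.
\end{assumption}

The negative spectrum of $H$ consists of $N\geq0$ distinct eigenvalues $\lambda_j=-\kappa_j^2$, where $0<\kappa_1<\dots<\kappa_N$; see Lemma \ref{basic}. Denote their spectral projections by $P_j$, and let $P_p=\sum_jP_j$ and $P_c=I-P_p$. Throughout,
$$
r=|x-y|,\qquad p_t=\frac t{(t^2+r^2)^2},\qquad g_t=t^{-3/2}e^{-\frac{r^2}{4t}},
$$
so that $p_t$ and $g_t$ are constant multiples of the free Poisson and heat kernels. We give a new proof of the main results of Beceanu and Goldberg \cite{BG4}, in the following form.

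\begin{proposition}[Poisson kernel bounds]\label{poisson}
If $N=0$, then $|e^{-t\sqrt H}(x,y)|\les p_t$ for all $t>0$. If $N\geq1$, then $e^{-t\sqrt H}P_c=K_1(t)+K_2(t)$, where
$$
|K_1(t)(x,y)|\les p_t,\qquad K_2(t)=-\chi_{t<1}P_p,\qquad |K_2(t)(x,y)|\les\langle t\rangle^{-1}e^{-\kappa_1(|x|+|y|)}.
$$
In particular, $K_2(t)\to-P_p$ in every $\B(L^p)$ as $t\to0$, and $|e^{-t\sqrt H}P_c(x,y)|\les p_t$ for $t\geq1$. For $t\leq1$, and either choice of $\sqrt{\lambda_j}=\pm i\kappa_j$, the full kernel satisfies $|e^{-t\sqrt H}(x,y)|\les p_t$.
\end{proposition}

\begin{proposition}[Heat kernel bounds]\label{heat}
If $N=0$, then $|e^{-tH}(x,y)|\les g_t$ for all $t>0$. If $N\geq1$, let $0<\epsilon\leq|\lambda_1|$ and $\gamma=\epsilon/(8\kappa_N)$. Then $e^{-tH}P_c=K_1(t)+K_2(t)$, where
\begin{equation}\label{heatsplit}
|K_1(t)(x,y)|\les\epsilon^{-1}g_t,\qquad
|K_2(t)(x,y)|\leq C_\epsilon\,t^{-1}e^{-(|\lambda_1|-\epsilon)t}e^{-\gamma(|x|+|y|)}.
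\end{equation}
For all $t>0$ the full kernel satisfies
\begin{equation}\label{heatfull}
|e^{-tH}(x,y)|\les\big(t^{-3/2}+e^{-\lambda_Nt}\big)e^{-\frac{r^2}{4t}}.
\end{equation}
The factor in parentheses is comparable to $t^{-3/2}$ for $t\leq1$ and to $e^{-\lambda_Nt}$ for $t\geq1$.
\end{proposition}

\begin{corollary}\label{maximal}
If $M$ is the Hardy--Littlewood maximal operator, then
$$
\sup_{t>0}|e^{-t\sqrt H}f|+\sup_{0<t\leq1}|e^{-tH}f|+\sup_{t>0}|e^{-tH}P_cf|\les Mf.
$$
\end{corollary}

\begin{proposition}[Bochner--Riesz means]\label{BR}
Let $\lambda_0>0$, $S^\alpha=(I-H/\lambda_0)_+^\alpha P_c$, $a=\re\alpha$, and $p,q\in[1,\infty]$. If $-1<a<1$ and $\frac1p-\frac1q\geq\frac{1-a}3$, then $S^\alpha\in\B(L^p,L^q)$, with the usual convention for fractional integration: in the case of equality, $L^q$ is replaced by $L^{q,\infty}$ if $p=1$, and $L^p$ by $L^{p,1}$ if $q=\infty$.

If $|\frac1p-\frac12|<\frac a2$, then $S^\alpha\in\B(L^p)$, with a bound independent of $\lambda_0$.
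\end{proposition}

Two details differ from the statements printed in \cite{BG4}, and both changes are necessary. First, the decay rate in \eqref{heatsplit} appears there as $\frac12\sqrt{|\lambda_1|}-\epsilon$. That version follows from \eqref{heatsplit} when $|\lambda_1|\geq\frac14$ and can fail otherwise, because the rate $|\lambda_1|$ is optimal (Remark \ref{sharp}). Second, we have made the endpoint convention in Proposition \ref{BR} explicit. The two strong endpoint bounds already fail for $V=0$ (Remark \ref{corner}).

\subsection{The resolvent bound}
For $\im k>0$, the free resolvent $(-\Delta-k^2)^{-1}$ is convolution with
$$
G_k(x)=\frac{e^{ik|x|}}{4\pi|x|}.
$$
Its $k$ derivative has the kernel $\frac i{4\pi}e^{ikr}$, of modulus $\frac1{4\pi}e^{-r\im k}$. Away from the poles $i\kappa_j$, this bound survives the perturbation. Let $A(k)\nu=V\cdot(G_k*\nu)$ for $\nu\in\M$.

\begin{theorem}\label{key}
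The kernel $D(k;x,y)$ of $\partial_k(H-k^2)^{-1}$ satisfies
$$
|D(k;x,y)|\leq\frac{C_V^2}{4\pi}\,e^{-r\im k}\prod_{j=1}^N\Big|\frac{k+i\kappa_j}{k-i\kappa_j}\Big|^2
$$
for $\im k\geq0$, where $C_V=\sup_{k\in\R}\|(I+A(k))^{-1}\|_{\B(\M)}<\infty$.
\end{theorem}

The kernel of each of our multipliers is the integral of $D$ against an elementary function over the real line. We move the path to a pair of rays for the Poisson kernel, to a horizontal line for the heat kernel, and to two sides of a triangle for Bochner--Riesz means. After accounting for the poles, it is enough to take absolute values.

\subsection{Discussion of the results}
The proof in \cite{BG4} expresses the multipliers through the sine propagator $T(\tau)=H^{-1/2}\sin(\tau\sqrt H)P_c$. Its main input is the estimate
\begin{equation}\label{wave}
\sup_{x,y}\|\tau T(\tau)(x,y)\|_{\M_\tau}<\infty
\end{equation}
from \cite{BG2}, which rests on an operator-valued Wiener theorem \cite{BG1,BG2}. It also uses finite speed of propagation \cite{BG3}, an Agmon-type bound for eigenfunctions, and Bessel function asymptotics.

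None of these is needed here. Wiener's theorem starts from the invertibility of $I+A(k)$ at each real $k$ and shows that the inverse is the Fourier transform of an integrable object. We only need the inverse to be bounded. The decay of the eigenfunctions comes out as a consequence of Theorem \ref{key}. Our argument does not recover \eqref{wave}, which carries more information. We also do not revisit the finer results on $\K$ and $\sigma(H)$ in the appendices of \cite{BG4}, since the multiplier bounds do not require them.

Several ingredients come from earlier work. The factorization \eqref{defD} and the integration by parts leading to \eqref{stone} are standard in the study of dispersive estimates, see \cite[Section 2]{BG1}. The use of the Phragm\'en--Lindel\"of principle to combine a uniform bound with a crude off-diagonal one follows Coulhon and Sikora \cite{CoSi}, who build on work of Davies. They argue in complex time $z$, where the exact Gaussian is deduced from a bound of $|z|^{-3/2}$ on all of $\re z>0$. For our $H$, such a hypothesis would contain the dispersive estimate of \cite{BG1}. In the variable $k$, the boundary estimate is supplied by the Fredholm alternative.

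Contour shifts for the resolvent, and the deduction of eigenfunction decay from a kernel bound, appear in \cite{BG3}. Moving the heat kernel integral to its saddle point is classical; see \cite{ChHa} for a recent use. For $V\geq0$, and for potentials with a small negative part, sharp Gaussian bounds are available by other methods, see \cite{BDS}. Lemma \ref{basic} is known \cite{BG1,BG3,BG4}, and we prove it in the appendices so that nothing depends on those papers. The last step of its proof is a version of the arguments of Agmon \cite{Agm} and Goldberg--Schlag \cite[Proposition 12]{GoSc}.

\section{Notations and preliminary remarks}

We write $X\les Y$ or $X=O(Y)$ when $|X|\leq CY$ with $C$ depending only on $V$. Further dependence is shown by subscripts. In addition:
\begin{itemize}
\item $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\B(X,Y)$ is the space of bounded operators from $X$ to $Y$;
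\item $\C_+=\{\im k>0\}$ and $\Omega=\ov{\C_+}\setminus\{i\kappa_1,\dots,i\kappa_N\}$;
\item $R_V(\lambda)=(H-\lambda)^{-1}$;
\item $(f_1,f_2)=\int f_1f_2$ is the bilinear pairing, for which $R_V(\lambda)$ is symmetric because $V$ is real.
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The negative spectral subspace of $H$ has finite dimension.
\item[(b)] $W(k)=(I+A(k))^{-1}\in\B(\M)$ exists and is norm continuous on $\Omega$, and is bounded as $|k|\to\infty$.
\item[(c)] $W(k)\delta_y-\delta_y\in\M$ is a norm continuous function of $(k,y)\in\Omega\times\R^3$.
\item[(d)] $R_V(k^2)f=G_k*W(k)f$ for $k\in\Omega\cap\C_+$ and $f\in C_c$.
\end{enumerate}
\end{lemma}

For $k\in\Omega$, let $\nu_y=W(k)\delta_y$ and define
\begin{equation}\label{defD}
D(k;x,y)=\frac i{4\pi}\iint e^{ik|u-v|}\dd\nu_x(u)\dd\nu_y(v).
\end{equation}
By Lemma \ref{basic}(c), $D$ is continuous on $\Omega\times\R^6$. Clearly
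\begin{equation}\label{trivial}
|D(k;x,y)|\leq\frac1{4\pi}\|W(k)\|_{\B(\M)}^2.
\end{equation}
Let $f_1,f_2\in C_c$ and $k\in\Omega\cap\C_+$. Since $W(k)f=\int\nu_yf(y)\dd y$ and $\frac i{4\pi}e^{ik|\cdot|}=\partial_kG_k=2k\,G_k*G_k$, Lemma \ref{basic}(d) gives
\begin{equation}\label{ident}
\iint D(k;x,y)f_1(y)f_2(x)\dd x\dd y=2k\big(R_V(k^2)f_1,R_V(k^2)f_2\big)=\partial_k\big(R_V(k^2)f_1,f_2\big).
\end{equation}
Thus $D$ is the kernel in Theorem \ref{key}. From now on we often omit the variables $x$ and $y$.

Contour integrals of $D$ in $k$ are continuous kernels for the corresponding integrals of $\partial_kR_V(k^2)$. Hence, by Morera's theorem, $D$ is holomorphic in $\Omega\cap\C_+$ for every $(x,y)$, and its Laurent coefficients are continuous kernels for those of $\partial_kR_V(k^2)$. By the spectral theorem, $R_V(k^2)+P_j/(k^2+\kappa_j^2)$ is holomorphic near $i\kappa_j$. Therefore
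\begin{equation}\label{pole}
D(k)=\frac{P_j}{2i\kappa_j(k-i\kappa_j)^2}+\text{a function holomorphic near }i\kappa_j.
\end{equation}
In particular, for $\psi$ holomorphic near $\lambda_j$,
\begin{equation}\label{residue}
\Res_{k=i\kappa_j}\psi(k^2)D(k)=\psi'(\lambda_j)P_j.
\end{equation}

\begin{lemma}
Let $m\in L^1(0,\infty)$ and $\Psi(\lambda)=\int_\lambda^\infty m$. If $k\mapsto\Psi(k^2)$ is integrable on $\R$, then
\begin{equation}\label{stone}
m(H)P_c(x,y)=\frac1{2\pi i}\int_\R\Psi(k^2)D(k;x,y)\dd k.
\end{equation}
For unbounded $m$, the left-hand side is understood as the kernel of a bilinear form on $C_c$.
\end{lemma}

\begin{proof}
For $f_1,f_2\in C_c$, the function $\Phi(k)=(W(k)f_1,G_k*f_2)$ extends $(R_V(k^2)f_1,f_2)$ continuously to $\Omega$ and is bounded on $\R$. By Stone's formula, the associated spectral measure on $[0,\infty)$ has the density $(\Phi(\sqrt\lambda)-\Phi(-\sqrt\lambda))/(2\pi i)$. By \eqref{ident} and the continuity of $D$, also $\Phi\in C^1(\R)$. Hence
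$$
(m(H)P_cf_1,f_2)=\frac1{\pi i}\int_\R k\,m(k^2)\Phi(k)\dd k=\frac1{2\pi i}\int_\R\Psi(k^2)\Phi'(k)\dd k.
$$
Now use \eqref{ident}, \eqref{trivial}, and Fubini's theorem.
\end{proof}

\section{Resolvent bounds}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $x$, $y$, and $\theta\in(0,1)$, and write $\sigma=\im k$. Give measures the weighted norm $\int e^{\theta\sigma|v-y|}\dd|\nu|(v)$. By the triangle inequality, the norm of $A(k)$ on this space is at most
$$
\sup_{v}\int_{\R^3}\frac{e^{-(1-\theta)\sigma|u-v|}}{4\pi|u-v|}|V(u)|\dd u.
$$
For bounded $V$ this is at most $\|V\|_\infty((1-\theta)\sigma)^{-2}$, so for $V\in\K_0$ it tends to zero as $\sigma\to\infty$. Choose $\sigma_\theta$, larger than every $\kappa_j$, such that it is at most $\frac12$ when $\sigma\geq\sigma_\theta$. For these $\sigma$, the Neumann series $\nu_y=\sum_n(-A(k))^n\delta_y$ gives
$$
\int e^{\theta\sigma|v-y|}\dd|\nu_y|(v)\leq2,
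$$
and likewise with $x$ in place of $y$. Since $e^{-\sigma|u-v|}\leq e^{-\theta\sigma r}e^{\theta\sigma|u-x|}e^{\theta\sigma|v-y|}$, formula \eqref{defD} yields
\begin{equation}\label{crude}
|D(k)|\leq\pi^{-1}e^{-\theta\sigma r}\qquad\text{for }\sigma\geq\sigma_\theta.
\end{equation}

Now consider
$$
F_\theta(k)=e^{-i\theta kr}D(k)\prod_{j=1}^N\Big(\frac{k-i\kappa_j}{k+i\kappa_j}\Big)^2.
$$
By \eqref{pole}, $F_\theta$ is holomorphic in $\C_+$ and continuous on $\ov{\C_+}$. It is bounded for $\sigma\geq\sigma_\theta$ by \eqref{crude}, and for $0\leq\sigma\leq\sigma_\theta$ by \eqref{trivial} and Lemma \ref{basic}(b). The maximum principle for bounded holomorphic functions in a half-plane then gives
$$
\sup_{\ov{\C_+}}|F_\theta|=\sup_\R|F_\theta|=\sup_\R|D|\leq\frac{C_V^2}{4\pi}.
$$
The right-hand side does not depend on $\theta$. Let $\theta\to1$.
\end{proof}

Thus $F(k)=e^{-ikr}D(k)$ is bounded, uniformly in $x$ and $y$, at any fixed distance from the poles. By \eqref{pole}, its principal part at $i\kappa_j$ is
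\begin{equation}\label{Q}
Q_j(k)=\frac{e^{\kappa_jr}P_j}{2i\kappa_j}\Big(\frac1{(k-i\kappa_j)^2}-\frac{ir}{k-i\kappa_j}\Big).
\end{equation}

\begin{corollary}\label{regular}
The function $F_{\rm reg}=F-\sum_jQ_j$ satisfies $|F_{\rm reg}|\les1$ on $\ov{\C_+}$, and
\begin{equation}\label{proj}
|P_j(x,y)|\les\langle r\rangle^{-1}e^{-\kappa_jr},\qquad|P_j(x,y)|\les e^{-\kappa_j(|x|+|y|)}.
\end{equation}
\end{corollary}

\begin{proof}
Fix small disjoint discs in $\C_+$ centered at the poles. Cauchy's estimates on their boundaries bound both coefficients in \eqref{Q}, which is the first inequality in \eqref{proj}. Consequently $|F_{\rm reg}|\les1$ outside the discs, and then inside them by the maximum principle.

The range of $P_j$ has finite dimension, so it is spanned by finitely many of the functions $P_j(\cdot,y)$. By the first inequality, each of its elements is therefore bounded by a multiple of $e^{-\kappa_j|x|}$. Expanding $P_j$ in an orthonormal basis gives the second inequality.
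\end{proof}

\section{Poisson kernel bounds}

The free kernel $p_t$ is comparable to $\min(t^{-3},tr^{-4})$. The first of these bounds will come from the real line and the second from a pair of rays.

\begin{proof}[Proof of Proposition \ref{poisson}]
For $m(\lambda)=e^{-t\sqrt\lambda}$, we have $\Psi(k^2)=2t^{-2}(1+z)e^{-z}$ with $z=t|k|$. Since $D$ is bounded on $\R$, \eqref{stone} gives
\begin{equation}\label{P1}
|e^{-t\sqrt H}P_c|\les t^{-3}.
\end{equation}

Let $r>0$. Continue $\Psi(k^2)$ from each half-axis by setting $z=\pm tk$ for $\pm\re k>0$, and rotate the half-axes onto $\Gamma=\{\im k=|\re k|\}$, oriented from left to right. This does not change the integral \eqref{stone}, because in the two sectors swept out $D$ is bounded and $\Psi(k^2)$ decays exponentially.

For $\re z\geq0$ we have $|(1+z)e^{-z}-1+z^2/2|\leq|z|^3/3$, since the function inside the absolute value vanishes at $0$ and has derivative $z(1-e^{-z})$. Hence
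$$
|\Psi(k^2)-(2t^{-2}-k^2)|\leq t|k|^3\qquad\text{on }\Gamma.
$$
Above $\Gamma$, $D$ decays exponentially as $|k|\to\infty$, by Theorem \ref{key}. Closing the contour upward and using \eqref{residue}, we find
$$
\frac1{2\pi i}\int_\Gamma(2t^{-2}-k^2)D(k)\dd k=-P_p.
$$
Subtracting this identity and applying Theorem \ref{key} on $\Gamma$, we obtain
\begin{equation}\label{P2}
|e^{-t\sqrt H}P_c+P_p|\les t\int_0^\infty\rho^3e^{-r\rho/\sqrt2}\dd\rho\les tr^{-4}.
\end{equation}

If $N=0$, we are done. Otherwise $|P_p|\les\min(1,r^{-4})$ by \eqref{proj}. So $P_p$ may be added to the kernel in \eqref{P1} when $t\leq1$, and removed from the kernel in \eqref{P2} when $t\geq1$. This proves the bound for $K_1$, and the bound for $K_2$ is \eqref{proj}. Finally, for $t\leq1$,
$$
|e^{-t\sqrt H}-(e^{-t\sqrt H}P_c+P_p)|\leq\sum_j|e^{\mp it\kappa_j}-1|\,|P_j|\les te^{-\kappa_1r}\les p_t.\qedhere
$$
\end{proof}

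\section{Heat kernel bounds}

For $m(\lambda)=e^{-t\lambda}$ we have $\Psi(\lambda)=t^{-1}e^{-t\lambda}$. After completing the square, \eqref{stone} becomes
\begin{equation}\label{saddle}
e^{-tH}P_c=\frac1{2\pi it}\int_\R e^{-tk^2+ikr}F(k)\dd k=\frac{e^{-\frac{r^2}{4t}}}{2\pi it}\int_\R e^{-t(k-\frac{ir}{2t})^2}F(k)\dd k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{heat}]
Write $F=F_{\rm reg}+\sum_jQ_j$. In the integral containing $F_{\rm reg}$, move the contour to $\im k=r/(2t)$. By Corollary \ref{regular}, this term is $O(g_t)$. That settles the case $N=0$, where Theorem \ref{key} even gives $|e^{-tH}(x,y)|\leq C_V^2\,e^{t\Delta}(x,y)$.

The remaining terms are explicit. For real $k$,
$$
e^{ikr}Q_j(k)=\frac{P_j}{2i\kappa_j}\int_{-\infty}^r\tau e^{(\kappa_j+ik)\tau}\dd\tau.
$$
Evaluating the Gaussian integral in $k$, we see that $Q_j$ contributes $-P_j\int_{-\infty}^r\phi_j$ to \eqref{saddle}, where
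$$
\phi_j(\tau)=\frac{\tau e^{\kappa_j\tau-\frac{\tau^2}{4t}}}{4\sqrt\pi\,\kappa_jt^{3/2}},\qquad
\int_\R\phi_j=e^{\kappa_j^2t},\qquad\int_\R|\phi_j|\les(1+t^{-1/2})e^{\kappa_j^2t}.
$$
Since $e^{-tH}P_p=\sum_je^{\kappa_j^2t}P_j$, it follows that
\begin{equation}\label{two}
e^{-tH}P_c=O(g_t)-\sum_jP_j\int_{-\infty}^r\phi_j,\qquad
e^{-tH}=O(g_t)+\sum_jP_j\int_r^\infty\phi_j.
\end{equation}
By the first inequality in \eqref{proj},
\begin{equation}\label{phi}
|P_j\,\phi_j(r+s)|\les g_t\,\frac{|r+s|}{\langle r\rangle}\,e^{(\kappa_j-\frac r{2t})s-\frac{s^2}{4t}}.
\end{equation}
Integrating over $s>0$ proves \eqref{heatfull}, because $\int_0^\infty(1+s)e^{\kappa_js-s^2/(4t)}\dd s\les1+t^{3/2}e^{\kappa_j^2t}$.

To prove \eqref{heatsplit}, use the first formula in \eqref{two}. Assign the $j$-th term of the sum to $K_2$ when $r>2(\kappa_j-\gamma)t$, and everything else to $K_1$. Note that $\gamma\leq\kappa_1/8$.

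Suppose $r\leq2(\kappa_j-\gamma)t$. Then $\kappa_j-\frac r{2t}\geq\gamma$ and $\frac{r^2}{4t}\leq\kappa_jr$, so \eqref{phi} and \eqref{proj} give
$$
\Big|P_j\int_0^r\phi_j\Big|\les g_t\int_{-r}^0e^{\gamma s}\dd s\leq\gamma^{-1}g_t,\qquad
\Big|P_j\int_{-\infty}^0\phi_j\Big|\les t^{-3/2}e^{-\kappa_jr}\leq g_t.
$$
This is the bound for $K_1$.

Suppose instead that $r>2(\kappa_j-\gamma)t$. Since $|x|+|y|\geq r$, the second inequality in \eqref{proj} gives
$$
|P_j|\int_\R|\phi_j|\les(1+t^{-1/2})\,e^{(\kappa_j^2-2(\kappa_j-\gamma)^2)t}\,e^{-\gamma(|x|+|y|)}.
$$
Here $\kappa_j^2-2(\kappa_j-\gamma)^2\leq-\kappa_j^2+4\kappa_j\gamma\leq-|\lambda_1|+\epsilon/2$, and $1+t^{-1/2}\leq C_\epsilon t^{-1}e^{\epsilon t/2}$. This is the bound for $K_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
Combine Propositions \ref{poisson} and \ref{heat} with \eqref{proj}, writing $e^{-tH}P_c=e^{-tH}-e^{-tH}P_p$ for $t\leq1$. In the stated ranges of $t$, each of the three kernels is $O(p_t+g_t+e^{-cr})$ for a fixed $c>0$. This is a decreasing radial function of $x-y$ whose integral does not depend on $t$. Convolution with it is therefore dominated by a fixed multiple of $M$ \cite[Chapter III, \S2.2]{St}.
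\end{proof}

\begin{remark}\label{sharp}
The rate $|\lambda_1|$ in \eqref{heatsplit} cannot be increased. Take the spherical well $V=-c^2\chi_{|x|\leq L}$ with $\pi/2<cL<\pi$. It satisfies Assumption \ref{assum} and has a single eigenvalue $-\kappa^2$, where by scaling $\kappa$ can be any positive number. For $|x|>L$, $P_1(x,0)$ is a nonzero multiple of $e^{-\kappa|x|}/|x|$.

Fix $\sigma>\kappa$ and let $y=0$, $|x|=2\sigma t$. Moving the whole integral \eqref{saddle} to $\im k=\sigma$ and using \eqref{residue}, we get, for large $t$ and some $C\neq0$,
$$
e^{-tH}P_c=-e^{\kappa^2t}P_1+O_\sigma(g_t)=Ct^{-1}e^{-(2\kappa\sigma-\kappa^2)t}+O_\sigma\big(t^{-3/2}e^{-\sigma^2t}\big).
$$
The first term is exponentially larger than $g_t$, so it gives the size of $K_2$ in any decomposition where $K_1$ has a Gaussian bound. Its decay rate tends to $\kappa^2$ as $\sigma\downarrow\kappa$. In particular, the rate $\kappa/2-\epsilon$ is impossible for $\kappa<\frac12$ and small $\epsilon$.
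\end{remark}

\section{Bochner--Riesz means}

Let $\mu=\sqrt{\lambda_0}$ and $a=\re\alpha>-1$. For $m(\lambda)=(1-\lambda/\mu^2)_+^\alpha$, the integral \eqref{stone} runs over $[-\mu,\mu]$, where
$$
\Psi(k^2)=\frac{\mu^2}{\alpha+1}\Big(1-\frac{k^2}{\mu^2}\Big)^{\alpha+1}.
$$
The principal branch of this function is holomorphic in $\C_+$ and continuous up to $[-\mu,\mu]$.

\begin{proof}[Proof of Proposition \ref{BR}]
Replace $[-\mu,\mu]$ by the segments from $-\mu$ to $ic\mu$ and from $ic\mu$ to $\mu$, choosing $c$ as follows. If $N=0$ or $\mu\geq2\kappa_N$, take $c=1$. Then every pole is crossed, and by \eqref{residue} it contributes $-(1+\kappa_j^2/\mu^2)^\alpha P_j=O_a(e^{-\kappa_jr})$. Otherwise take $c=\kappa_1/(4\kappa_N)$, so that the path stays in $\im k\leq\kappa_1/2$ and no pole is crossed. In both cases the distance from the new path to the poles is bounded below independently of $\mu$.

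On the segments, $k=\mu(\pm(1-\rho)+ic\rho)$ with $0\leq\rho\leq1$, and $|1-k^2/\mu^2|\leq3\rho$. By Theorem \ref{key}, their contribution is at most
$$
C_ae^{\pi|\im\alpha|}\mu^3\int_0^1\rho^{a+1}e^{-c\mu r\rho}\dd\rho.
$$
Therefore
\begin{equation}\label{BRkernel}
|S^\alpha(x,y)|\leq C_ae^{\pi|\im\alpha|}\Big(\frac{\mu^3}{\langle\mu r\rangle^{2+a}}+\sum_{j=1}^Ne^{-\kappa_jr}\Big).
\end{equation}

Let $-1<a<1$ and $s=\frac3{2+a}$, so that $1-\frac1s=\frac{1-a}3$. As a function of $x-y$, the right-hand side of \eqref{BRkernel} belongs to $L^{s,\infty}\cap L^\infty$. When $\frac1p-\frac1q>\frac{1-a}3$, the claim follows from Young's inequality. In the case of equality it follows from the Hardy--Littlewood--Sobolev inequality, its weak-type endpoint \cite[Chapter V, \S1.2]{St}, and the dual of that endpoint.

If $a>1$, the right-hand side of \eqref{BRkernel} has an $L^1$ norm independent of $\mu$, so $S^\alpha$ is uniformly bounded on every $L^p$. If $a\geq0$, then $\|S^\alpha\|_{\B(L^2)}\leq1$. In the remaining case $\theta=|\frac2p-1|$ satisfies $0<\theta<a\leq1$. Apply Stein's interpolation theorem \cite[Chapter V, Theorem 4.1]{StWe} with parameter $\theta$, between $L^2$ on the line $\re\alpha=0$ and $L^1$ or $L^\infty$ on the line $\re\alpha=a/\theta>1$. The growth $e^{\pi|\im\alpha|}$ is admissible, and the result is the $L^p$ bound on $\re\alpha=a$.
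\end{proof}

\begin{remark}\label{corner}
For $V=0$, the kernel of $S^\alpha$ is a nonzero multiple of $r^{-3/2-\alpha}J_{3/2+\alpha}(\mu r)$, which is not in $L^{3/(2+a)}$. So the strong bound with $\frac1p-\frac1q=\frac{1-a}3$ fails for $p=1$ and, by duality, for $q=\infty$.
\end{remark}

\appendix

\section{The Kato class}

The two appendices prove Lemma \ref{basic}. We begin with the properties of $A(k)$ that do not involve the spectrum of $H$.

\begin{lemma}\label{compact}
Let $V\in\K_0$. The operators $A(k)\in\B(\M)$, $k\in\ov{\C_+}$, are compact, take values in $L^1$, and are norm continuous in $k$. The function $A(k)\delta_y\in L^1$ is continuous in $(k,y)$. Moreover, $\|A(k)^2\|_{\B(\M)}\to0$ as $|k|\to\infty$.
\end{lemma}

\begin{proof}
Since $\|A(k)\|_{\B(\M)}\leq\|V\|_\K/(4\pi)$, every assertion is preserved under limits in $\K$. So take $V\in C_c^\infty$, with support of diameter less than $L$.

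The function $w_{k,y}=A(k)\delta_y=VG_k(\cdot-y)\in L^1$ is continuous in $(k,y)$ and tends to zero as $|y|\to\infty$, uniformly in $k$. Because $A(k)\nu=\int w_{k,y}\dd\nu(y)$, it follows that $A(k)$ is norm continuous. It also follows that $A(k)$ maps the unit ball into the closed absolutely convex hull of the compact set $\{w_{k,y}\mid y\in\R^3\}\cup\{0\}$, and this hull is compact.

For the last assertion, $A(k)$ maps $\M$ into $L^2(\supp V)\subset\M$ uniformly in $k$, since $|x|^{-1}\in L^2_{loc}$. When $A(k)$ acts on $L^2(\supp V)$, we may replace $G_k$ by $\chi_{|x|<L}G_k$, whose Fourier transform is
$$
\int_0^Le^{ik\rho}\,\frac{\sin(\rho|\xi|)}{|\xi|}\dd\rho.
$$
One integration by parts bounds this by $2L/|k|$. By Plancherel's theorem, $\|A(k)^2\|_{\B(\M)}\les|k|^{-1}$.
\end{proof}

\section{Spectrum of the Hamiltonian}

For $U\in\K$, Schur's test with the weight $|U|^{1/2}$ bounds $|U|^{1/2}(-\Delta)^{-1}|U|^{1/2}$ on $L^2$ by $\|U\|_\K/(4\pi)$. Equivalently,
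\begin{equation}\label{form}
\int|U||\varphi|^2\leq\frac{\|U\|_\K}{4\pi}\|\nabla\varphi\|_2^2.
\end{equation}
Fix a decomposition $V=V_1+V_2$ with $V_1\in C_c^\infty$ real and $\|V_2\|_\K\leq2\pi$. By \eqref{form}, $H$ is defined as a self-adjoint form sum with form domain $H^1$, and $H\geq-\frac12\Delta+V_1$.

\begin{proof}[Proof of Lemma \ref{basic}]
For a real potential in $C_c^\infty(\R^3)$, the negative spectral subspace has finite dimension, by the Birman--Schwinger bound \cite[Theorem XIII.10]{ReSi}. Applying this to $-\frac12\Delta+V_1$ and using the min-max principle proves (a).

Next, suppose that $k\in\Omega$, $h\in\M$, and $(I+A(k))h=f\in C_c$. Let $u=G_k*h$. Then $h=f-Vu\in L^1$ and
$$
h+V_2(G_k*h)=f-V_1u.
$$
The right-hand side is a compactly supported $L^2$ function, so it lies in $L^1\cap\K$. The map $h\mapsto V_2(G_k*h)$ has norm at most $\frac12$ on both $L^1$ and $\K$, so a Neumann series gives $h\in L^1\cap\K$. Hence $u$ is bounded, and $h\in H^{-1}$ by the Cauchy--Schwarz inequality and \eqref{form} with $U=h$. Since $(-\Delta-k^2)u=h=f-Vu$, we conclude:
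\begin{equation}\label{domain}
\text{if }u\in L^2,\text{ then }u\in H^1,\ u\text{ is in the domain of }H,\text{ and }(H-k^2)u=f.
\end{equation}

We now show that $I+A(k)$ is injective for every $k\in\Omega$. For $k=0$, this is part of Assumption \ref{assum}.

If $\im k>0$, then $G_k\in L^2$, so $u\in L^2$ and \eqref{domain} gives $u=R_V(k^2)f$. For $f=0$ we get $u=0$ and $h=-Vu=0$.

Finally, let $k\in\R\setminus\{0\}$ and $f=0$. For $\eta\geq0$ put
$$
J(\eta)=\im\int(G_{k+i\eta}*h)\,\ov h=\iint e^{-\eta r}\,\frac{\sin kr}{4\pi r}\,h(y)\ov{h(x)}\dd x\dd y.
$$
Then $J(0)=-\im\int V|u|^2=0$. As $|e^{-\eta r}-1|\leq\eta r$, it follows that $|J(\eta)|\leq\eta\|h\|_1^2/(4\pi)$. On the other hand, for $z\in\C_+$ the free resolvent identity reads $\im G_z=\im(z^2)\,G_z*\ov{G_z}$, so $J(\eta)=2k\eta\|G_{k+i\eta}*h\|_2^2$ for $\eta>0$. Thus $G_{k+i\eta}*h$ stays bounded in $L^2$ as $\eta\downarrow0$, and it converges pointwise to $u$. By Fatou's lemma $u\in L^2$. Since $k^2$ is not an eigenvalue, \eqref{domain} forces $u=0$, and so $h=0$.

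By Lemma \ref{compact} and the Fredholm alternative, $W(k)$ exists on $\Omega$, and it is continuous because $A(k)$ is. For large $|k|$, $W(k)=(I-A(k))(I-A(k)^2)^{-1}$ is uniformly bounded. This proves (b). Part (c) follows from $W(k)\delta_y-\delta_y=-W(k)A(k)\delta_y$, and (d) is the identity $u=R_V(k^2)f$ obtained above.
\end{proof}

\begin{thebibliography}{RoSc}

\bibitem[Agm]{Agm} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem[BG1]{BG1} M.~Beceanu, M.~Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481; arXiv:1009.5285.

\bibitem[BG2]{BG2} M.~Beceanu, M.~Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J. Funct. Anal. 266 (2014), 1476--1510; arXiv:1212.0568.

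\bibitem[BG3]{BG3} M.~Beceanu, M.~Goldberg, \emph{Spectral multipliers and wave propagation for Hamiltonians with a scalar potential}, arXiv:2207.02987.

\bibitem[BG4]{BG4} M.~Beceanu, M.~Goldberg, \emph{Spectral multipliers II: elliptic and parabolic operators and Bochner--Riesz means}, arXiv:2308.09606.

\bibitem[BDS]{BDS} K.~Bogdan, J.~Dziuba\'nski, K.~Szczypkowski, \emph{Sharp Gaussian estimates for heat kernels of Schr\"odinger operators}, arXiv:1706.06172.

\bibitem[ChHa]{ChHa} X.~Chen, A.~Hassell, \emph{The heat kernel on asymptotically hyperbolic manifolds}, Comm. Partial Differential Equations 45 (2020), 1031--1071.

\bibitem[CoSi]{CoSi} T.~Coulhon, A.~Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. London Math. Soc. (3) 96 (2008), 507--544; arXiv:math/0609429.

\bibitem[GoSc]{GoSc} M.~Goldberg, W.~Schlag, \emph{A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int. Math. Res. Not. 2004, no.~75, 4049--4071; arXiv:math/0312319.

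\bibitem[ReSi]{ReSi} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[RoSc]{RoSc} I.~Rodnianski, W.~Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.

\bibitem[St]{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[StWe]{StWe} E.~M.~Stein, G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
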